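\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\renewcommand{\rho}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weyl asymptotics for Gibbs measures with overlaps]{Weyl asymptotics of Kre\u{\i}n--Feller operators for Gibbs measures on self-conformal fractals with overlaps}
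\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the eigenvalue counting function, and $s$ the spectral dimension, of the Kre\u{\i}n--Feller operator of a Gibbs measure on a self-conformal subset of the line. No separation condition is assumed. We prove that $N(x)=O(x^s)$, and that $N(x)/x^s$ is asymptotic to a positive constant or to a positive continuous periodic function of $\log x$ if and only if the dyadic moment sums at the exponent $s$ stay bounded away from zero. This criterion is met under the weak separation condition, and for almost all translations in a class of self-similar systems with heavy overlaps. An example shows that it can fail.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

This paper concerns the Dirichlet eigenvalues of the Kre\u{\i}n--Feller operator $\Delta_\rho$, that is, the problem $-g''=\lambda g\rho$, $g(0)=g(1)=0$. Here $\rho$ is a Gibbs measure for a conformal iterated function system (IFS) on $[0,1]$ whose pieces may overlap in any way. We write $N(x)$ for the number of eigenvalues in $[0,x]$. The limit of $\log N(x)/\log x$ is called the \emph{spectral dimension}.

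If $h\ge0$ is the density of the absolutely continuous part of $\rho$, then $x^{-1/2}N(x)\to\pi^{-1}\int\sqrt h$ \cite{MR,BS}. For singular measures this says only that $N(x)=o(x^{1/2})$. For self-similar measures under the open set condition (OSC), Fujita \cite{Fu} found the order of $N$, and Solomyak and Verbitsky \cite{SV} and Kigami and Lapidus \cite{KL} proved the \emph{Weyl law}
\begin{equation}\label{eq:weyl}
N(x)=\bigl(G(\log x)+o(1)\bigr)x^s\qquad(x\to\infty),
\end{equation}
with $G$ periodic, and constant in the non-arithmetic case. Endo \cite{En} has recently obtained the non-arithmetic case for separated self-similar measures in higher dimensions. Nonlinear systems under the OSC and a strong distortion condition were studied by Freiberg and Rastegaev \cite{FR}. Ngai \cite{Ng} and Ngai, Tang and Xie \cite{NTX} treated particular self-similar measures with overlaps, whose special structure yields a vector-valued renewal equation.

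The closest earlier work is that of Kesseb\"ohmer and Niemann \cite{KN}, which builds on \cite{KN0}. For weak Gibbs measures of $\cC^1$-IFS with arbitrary overlaps they proved that
\begin{equation}\label{eq:KN}
N(x)=x^{s+o(1)},
\end{equation}
where $s\le1/2$ is the fixed point of the $L^q$-spectrum \cite[Theorem 1.1]{KN}. For H\"older data \emph{and under the OSC} they improved this to $N(x)\asymp x^s$ \cite[Theorem 1.7]{KN}. The recent proofs of the exact overlaps conjecture \cite{OAI,KK}, combined with \cite[Theorem 1.5]{KN}, make $s$ explicit for all self-similar measures without exact overlaps, but they do not affect the error in \eqref{eq:KN}. For H\"older data we go further in three respects.
\begin{itemize}
\item For arbitrary overlaps we prove $N(x)=O(x^s)$ and give a necessary and sufficient condition for the Weyl law \eqref{eq:weyl} with positive $G$.
\item We verify this condition under the weak separation condition. Even under the OSC this replaces the two-sided bound of \cite{KN} by an asymptotic formula.
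\item We verify it for typical members of self-similar families in which weak separation fails.
\end{itemize}

Throughout, $\rho$ is the Gibbs measure of a normalised H\"older potential $\psi$ with respect to a non-trivial $\cC^{1+\gamma}$-IFS $(T_i)_{i\in I}$ with attractor $K$, as defined in Section \ref{sec:ifs}, and $s$ is its spectral dimension. We put $\xi=\psi+\varphi$, where $\varphi$ is the geometric potential, and let $z$ be the zero of the pressure function $t\mapsto P(t\xi)$. With $\cD_n$ the family of dyadic intervals of length $2^{-n}$ in $[0,1]$, set
\[
Z_n(q)=\sum_{Q\in\cD_n}\bigl(\rho(Q)|Q|\bigr)^q .
\]

\begin{thm}[Weyl law with overlaps]\label{thm:main}
We always have $N(x)=O(x^s)$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] $\inf_nZ_n(s)>0$.
\item[(b)] $\liminf_{x\to\infty}x^{-s}N(x)>0$.
\item[(c)] There is a continuous periodic function $G\colon\R\to(0,\infty)$, possibly constant, for which \eqref{eq:weyl} holds.
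\end{enumerate}
\end{thm}

Let $W_n$ be the set of minimal words $u$ with $|T_u[0,1]|\le2^{-n}$. The \emph{weak separation condition} (WSC, cf.\ \cite{LN,LNW}) requires that the number of distinct maps $T_u$ with $u\in W_n$ and $T_u(K)\cap Q\ne\emptyset$ be bounded, uniformly in $n$ and $Q\in\cD_n$. It follows from the OSC, and it holds for Bernoulli convolutions with Pisot parameter and for convolution powers of the Cantor measure.

\begin{thm}\label{thm:wsc}
Under the WSC, the Weyl law \textup{(c)} holds for every H\"older potential.
\end{thm}

We call $\xi$ \emph{non-lattice} if its Birkhoff sums over periodic orbits generate a dense subgroup of $\R$.

\begin{thm}\label{thm:nonlattice}
If \textup{(c)} holds, $s=z$ and $\xi$ is non-lattice, then $G$ is constant.
\end{thm}

Since $s=z$ under the OSC by \cite[Theorem 1.1]{KN}, we obtain the following.

\begin{cor}
Under the OSC, \eqref{eq:weyl} holds with $s=z$ and a positive continuous periodic $G$. If $\xi$ is non-lattice, then $x^{-z}N(x)$ converges to a positive limit.
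\end{cor}

For the self-similar measure with maps $T_i(y)=r_iy+b_i$ and weights $p_i>0$, the numbers $a_i=(p_i|r_i|)^z$ sum to $1$.

\begin{thm}\label{thm:typical}
Fix $(p_i)$ and $(r_i)$ with $0<|r_i|<1/2$ and $\sum a_i\log a_i>\sum a_i\log|r_i|$. For Lebesgue-almost every $(b_i)$ such that all $T_i$ map $[0,1]$ into itself, \textup{(c)} holds with $s=z$. If the numbers $\log(p_i|r_i|)$ generate a dense subgroup of $\R$, then $G$ is constant.
\end{thm}

For any such $(r_i)$, including those with $\sum|r_i|>1$, the entropy condition holds when one weight is close enough to $1$.

\begin{rem}
Condition (a) can fail (Example \ref{ex:fail}), so the two-sided bound of \cite{KN} does not extend to all overlapping systems. In the $\cC^1$ class even the upper bound fails (Example \ref{ex:C1}), so some regularity is needed to improve \eqref{eq:KN}. We do not know whether $x^{-s}N(x)\to0$ whenever (a) fails, and we give no criterion for $G$ to be constant when $s<z$.
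\end{rem}

With general overlaps there is no renewal equation. We use instead that a smoothed counting function is a \emph{concave} function of the measure. Concavity was used for moment sums by Peres and Solomyak \cite{PS} and Feng \cite{Fe}, who obtained inequalities that lose a factor at each step. Our key result, Proposition \ref{prop:key}, shows that under (b) the loss can be made arbitrarily small. Otherwise it would recur in arbitrarily many disjoint ranges of scales and exhaust a finite total, an argument reminiscent of Bowen's \cite{Bo}. The flow on the set of scaling limits is modelled on Azarin's limit sets \cite{Az}, and the proof of periodicity is an essential-value argument in the sense of \cite{Sc}. Continuity of $G$ comes from an idea of Craig and Simon \cite{CS}.

The letters $c,C$ denote positive constants that may change from line to line. We write $\lesssim$ and $\asymp$ for inequalities up to such constants, $\ll$ for absolute continuity, and $\|\cdot\|$ for the supremum norm of a function or the total mass of a measure.

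\section{Dirichlet forms and a concave trace}

Let $\eta$ be a finite atomless measure and $J$ an interval with endpoints $a<b$. Give $H^1_0(J)$ the inner product $\int g'h'$, and define $B$ by $\langle Bg,h\rangle=\int gh\,d\eta$. The Dirichlet eigenvalues of $\eta$ on $J$ are the reciprocals of the non-zero eigenvalues of $B$ (cf.\ \cite[Lemma 2.6]{KN}). Let $N(\,\cdot\,;\eta,J)$ be their counting function. The operator $B\ge0$ is linear in $\eta$, and
\begin{equation}\label{eq:trace}
\tr B=\int_J\frac{(y-a)(b-y)}{b-a}\,d\eta(y)\le\int_J\dist(y,\partial J)\,d\eta(y).
\end{equation}
We work with
\[
M(\eta;J)=\tr B(1+B)^{-1}=\int_0^\infty\frac{N(\lambda;\eta,J)}{(1+\lambda)^2}\,d\lambda,\qquad M(\eta)=M(\eta;[0,1]).
\]

\begin{lem}\label{lem:M}
\begin{enumerate}
\item $M(\,\cdot\,;J)$ is monotone, concave and subadditive. In particular $M(t\eta;J)\le tM(\eta;J)$ for $t\ge1$, and $M(\sum b_j\eta_j;J)\ge\sum b_jM(\eta_j;J)$ if $b_j\ge0$ and $\sum b_j\le1$.
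\item If $J$ is cut into $k$ intervals $J_j$, then $0\le M(\eta;J)-\sum_jM(\eta;J_j)\le k-1$. The same holds for the counting functions.
\item If $T$ is a $\cC^1$-diffeomorphism with $r\le|T'|\le r'$ on $J$, then
\[
M(r\eta;J)\le M(\eta\circ T^{-1};TJ)\le M(r'\eta;J).
\]
\item The function $y\mapsto M(\eta;[0,y])$ is non-decreasing and continuous.
\end{enumerate}
\end{lem}

\begin{proof}
The map $B\mapsto1-(1+B)^{-1}$ is operator monotone and operator concave. Subadditivity follows by adding $\tr B(1+B+B')^{-1}\le\tr B(1+B)^{-1}$ to the same inequality with $B,B'$ interchanged. Items (2) and (3) follow from the min-max principle: $\bigoplus_j H^1_0(J_j)$ has codimension $k-1$, and composition with $T$ multiplies the energy by a factor in $[r,r']$. For (4), the eigenvalues of $B$ increase with $J$, so the increments of $M$ are bounded by those of the trace \eqref{eq:trace}.
\end{proof}

\begin{lem}\label{lem:greedy}
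For $x>0$ there are at least $N(x;\eta,[0,1])$ disjoint open intervals $J\subset(0,1)$ with $\int_J\dist(y,\partial J)\,d\eta=1/(2x)$.
\end{lem}

\begin{proof}
Starting from $0$, cut off consecutive intervals with this property for as long as possible, say $k$ times. By \eqref{eq:trace}, neither these intervals nor the remainder carry an eigenvalue in $[0,x]$. Lemma \ref{lem:M}(2) gives $N(x;\eta,[0,1])\le k$.
\end{proof}

\section{The $L^q$-spectrum and the spectral zeta function}

By \cite[Theorem 1.1 and Proposition 5.9]{KN}, the limit $\lim_n n^{-1}\log Z_n(q)$ exists for $q\in(0,1]$, and its only zero is $q=s$. Apart from \eqref{eq:KN}, this is all we need about the $L^q$-spectrum. Let $\zeta(q)=\sum_j\lambda_j^{-q}$, where the $\lambda_j$ are the eigenvalues of $\Delta_\rho$. For an interval $Q$, let $kQ$ be the concentric interval of length $k|Q|$. The next lemma uses only that $\rho$ is an atomless probability measure. Comparisons of this kind also underlie \cite{KN0}.

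\begin{lem}\label{lem:zeta}
Uniformly for $q$ in a compact subset of $(0,1)$,
\[
\sum_{n\ge0}Z_n(q)\asymp1+\zeta(q)\asymp1+\sum_{k\ge0}2^{-qk}M(2^k\rho).
\]
\end{lem}

\begin{proof}
All $\lambda_j$ exceed $1$, and $M(x\rho)=\sum_jx/(x+\lambda_j)$. Summing geometric series gives the second relation, and also $\zeta(q)\asymp\sum_k2^{-qk}N(2^k)$.

Bisect dyadic intervals as long as $\rho(Q)|Q|\ge1/x$. By \eqref{eq:trace} and Lemma \ref{lem:M}(2), $N(x)$ is at most the number of dyadic $Q$ with $\rho(Q)|Q|\ge1/x$. Hence $\zeta(q)\lesssim\sum_nZ_n(q)$.

Conversely, call $Q$ regular if $\rho(7Q)\le A\rho(Q)$. The other intervals contribute at most $7A^{-q}Z_n(q)$ to $Z_n(q)$, which is at most half if $A$ is large. Fix $k$ and consider the regular $Q$ with $2^{-k-1}<\rho(Q)|Q|\le2^{-k}$. If $Q,Q'$ are two of them, $|Q'|\le|Q|$ and $3Q\cap3Q'\ne\emptyset$, then $Q'\subset7Q$, so $|Q'|\ge|Q|/(2A)$. Selecting greedily from the largest, we find a fixed proportion of them with disjoint triples. The piecewise linear function equal to $1$ on $Q$ and to $0$ off $3Q$ has Rayleigh quotient at most $2^{k+2}$, and at most two of these functions violate the boundary conditions. So the number of intervals considered is $\lesssim N(2^{k+2})+2$. Multiply by $2^{-qk}$ and sum over $k$.
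\end{proof}

\section{Iterated function systems and the thermodynamic formalism}\label{sec:ifs}

Let $I$ be finite, and let $T_i\colon[0,1]\to[0,1]$, $i\in I$, be $\cC^{1+\gamma}$-maps with $0<|T_i'|<1$ and no common fixed point. Let $\Sigma=I^{\mathbb N}$, with shift $\sigma$, Birkhoff sums $S_n$ and coding map $\pi\colon\Sigma\to K$. For a word $u$ of length $n$, let $T_u=T_{u_1}\circ\dots\circ T_{u_n}$ and $I_u=T_u[0,1]$, and let $\chi_u$ be the indicator of the cylinder $[u]$. A \emph{cut} is a finite set of words whose cylinders partition $\Sigma$.

The geometric potential is $\varphi(\omega)=\log|T'_{\omega_1}(\pi\sigma\omega)|$. The potential $\psi$ is H\"older continuous with $\sum_ie^{\psi(i\omega)}=1$. Its Gibbs measure $\nu$ is the probability measure satisfying $\int f\,d\nu=\int\sum_ie^{\psi(i\omega)}f(i\omega)\,d\nu(\omega)$, and $\rho=\nu\circ\pi^{-1}$.

Let $\cC$ be the cone of non-negative continuous functions on $\Sigma$. Numbers are identified with constant functions. For $f\in\cC$ and a word $u$ of length $n$ put
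\[
\rho_f=(f\nu)\circ\pi^{-1},\quad\rho_u=\rho_{\chi_u},\quad E_u(\omega)=e^{S_n\xi(u\omega)},\quad e_u=\|E_u\|,\quad f_u(\omega)=E_u(\omega)f(u\omega).
\]
We use the standard distortion estimates (see \cite{PP}). The functions $\log E_u$ and $\log|T_u'|$ are H\"older uniformly in $u$, and $\sum_{|u|=n}e_u^z\asymp1$. There is $D\ge1$ such that, for all words $u$ and letters $i$, the ratios
\[
\frac{E_u}{e_u},\qquad\frac{e^{S_n\psi(u\,\cdot)}}{\nu[u]},\qquad\frac{|T_u'|}{|I_u|},\qquad\frac{e_u}{\nu[u]\,|I_u|},\qquad\frac{|I_{ui}|}{|I_u|}
\]
lie in $[1/D,D]$.

The measure $\rho$ has no atoms. Indeed, there are words $w,w'$ of equal length $k$ with $I_w\cap I_{w'}=\emptyset$. For each point $y$ and word $u$, one of $I_{uw},I_{uw'}$ misses $y$, and both cylinders have measure at least $c\nu[u]$. Thus $\rho\{y\}\le(1-c)^j$ for every $j$.

\begin{lem}\label{lem:scale}
\begin{enumerate}
\item $M(t\rho_u;I_u)\ge M(D^{-3}te_u\rho)$ for all $t>0$ and all $u$.
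\item For each $\eps>0$ there is $C_\eps$ such that, for all $u$, $f\in\cC$ and intervals $J\subset[0,1]$,
\[
\bigl|M(\rho_{f\chi_u};J)-M(\rho_{f_u};T_u^{-1}J)\bigr|\le\eps M(\rho_{f_u})+C_\eps .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta=\rho_g$ with $g(\omega)=e^{S_n\psi(u\omega)}f(u\omega)$. Then $\rho_{f\chi_u}=\eta\circ T_u^{-1}$ and $\rho_{f_u}=|T_u'|\eta$, so (1) follows from Lemma \ref{lem:M}(3). For (2), cut $T_u^{-1}J$ into at most $k(\eps)$ intervals $J'$, on each of which $r\le|T_u'|\le(1+\eps)r$ for some $r$. Both $M(\rho_{f\chi_u};T_uJ')$ and $M(\rho_{f_u};J')$ lie between $M(r\eta;J')$ and $(1+\eps)M(r\eta;J')$. Now sum, using Lemma \ref{lem:M}(2).
\end{proof}

\begin{lem}\label{lem:whitney}
For $x>0$ there are at least $N(x)$ disjoint intervals $J$, each with a finite set $\cU_J$ of words having disjoint cylinders, such that $I_u\subset J$ for $u\in\cU_J$ and $\sum_{u\in\cU_J}e_u\ge c/x$.
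\end{lem}

\begin{proof}
Take the intervals from Lemma \ref{lem:greedy}. If $\pi\omega\in J$ and $u$ is the shortest prefix of $\omega$ with $I_u\subset J$, then $D|I_u|\ge\dist(\pi\omega,\partial J)$. These minimal words therefore satisfy $\sum e_u\ge D^{-2}/(2x)$. Keep finitely many of them, carrying half of this bound.
\end{proof}

\begin{lem}[cf.\ \cite{PS,Fe}]\label{lem:mult}
For $q\in(0,1)$ we have $Z_{n+k}(q)\gtrsim Z_n(q)Z_k(q)$. Under the WSC the reverse inequality also holds.
\end{lem}

\begin{proof}
Let $Y_k=\sum_{Q\in\cD_k}\rho(Q)^q$. For $u\in W_n$, each cell of the partition $T_u^{-1}\cD_{n+k}$ meets boundedly many cells of $\cD_k$, and conversely. Hence $\sum_{Q'\in\cD_{n+k}}\rho(T_u^{-1}Q')^q\asymp Y_k$.

For $Q\in\cD_n$ let $\eta_Q=\sum\nu[u]\,\rho\circ T_u^{-1}$, summed over $u\in W_n$ with $T_u(K)\cap Q\ne\emptyset$. Then $\rho(Q)\le\|\eta_Q\|\le\rho(3Q)$ and $D^{-1}\rho|_Q\le\eta_Q\le D\rho|_{3Q}$. Concavity of $t\mapsto t^q$ gives $\sum_{Q'}\eta_Q(Q')^q\gtrsim\|\eta_Q\|^qY_k$. Under the WSC only boundedly many distinct maps occur in $\eta_Q$, and subadditivity of $t\mapsto t^q$ gives the reverse bound. Sum over $Q$.
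\end{proof}

\section{Spectral asymptotics}

\subsection{The order of growth}

\begin{prop}\label{prop:upper}
There is $c_*\in(0,1]$ with $M(xy\rho)\ge N(x)M(c_*y\rho)$ for all $x,y>0$. Moreover $s>0$, and $N(x)\le Cx^s$ and $M(x\rho)\le Cx^s$ for all $x>0$.
\end{prop}

\begin{proof}
For $J$ as in Lemma \ref{lem:whitney} let $b_u=e_u/\sum_{w\in\cU_J}e_w$. Concavity and Lemma \ref{lem:scale}(1) give
\[
M(xy\rho;J)\ge\sum_{u\in\cU_J}b_uM(xy\rho_u/b_u;J)\ge M(c_*y\rho).
\]
Summing over $J$ proves the first claim. By iteration, $M((x/c_*)^k\rho)\ge N(x)^kM(\rho)$. Since $s<1$, \eqref{eq:KN} gives $M(t\rho)\le t^{s+o(1)}$. Letting $k\to\infty$, we get $N(x)\le(x/c_*)^s$ for $x>1$. As $N$ is unbounded, $s>0$. The bound on $M$ follows by integration.
\end{proof}

\begin{proof}[Proof that \textup{(a)} and \textup{(b)} are equivalent]
Let $(b_k)_{k\ge0}$ be a bounded positive sequence with the following property: for each $\delta>0$ there is $c(\delta)>0$ such that $b_k\ge\delta$ implies $b_{k+l}\ge c(\delta)b_l$ for all $l$. We claim that
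\begin{equation}\label{eq:abel}
\inf_kb_k>0\iff\liminf_{h\downarrow0}h\sum_kb_k2^{-hk}>0 .
\end{equation}
One direction is clear. If the right side holds, then for small $\delta$ the set $\{k:b_k\ge\delta\}$ has positive lower density and contains $0$ and $1$. By Schnirelmann's theorem \cite[Chapter 7]{Na}, every positive integer is a sum of boundedly many elements of such a set. This proves \eqref{eq:abel}.

The claim applies to $Z_k(s)$, which is bounded by Lemma \ref{lem:mult} and Fekete's lemma. It also applies to $2^{-sk}M(2^k\rho)$. Indeed,
\[
M(x\rho)\le N(Ax)+\sum_{\lambda_j>Ax}x/\lambda_j\le N(Ax)+CA^{s-1}x^s .
\]
So $M(x\rho)\ge\delta x^s$ implies $N(Ax)\ge\delta x^s/2$ for some $A=A(\delta)\ge1$, and Proposition \ref{prop:upper} gives the required property. Together with $M(x\rho)\ge N(x)/2$, this also shows that (b) is equivalent to $\inf_k2^{-sk}M(2^k\rho)>0$.

For $h>0$, H\"older's inequality and $\rho(Q)\le1$ give
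\[
Z_n(s)^{1+h/s}\,2^{-nh/s}\le Z_n(s+h)\le Z_n(s)\,2^{-nh}.
\]
By Lemma \ref{lem:zeta} and \eqref{eq:abel}, both (a) and (b) are now equivalent to $\liminf_{h\downarrow0}h\,\zeta(s+h)>0$.
\end{proof}

Clearly (c) implies (b). In Sections \ref{ss:limit}--\ref{ss:conv} we assume (b) and prove (c).

\subsection{Scaling limits}\label{ss:limit}

For $f\in\cC$ let $F_0(f)$ be the measure on $[0,1]$ with distribution function $y\mapsto M(\rho_f;[0,y])$. For every interval $J$ we have $0\le F_0(f)(J)-M(\rho_f;J)\le1$. By subadditivity and Proposition \ref{prop:upper}, there is $C_0$ such that $F=F_0$ satisfies
\begin{equation}\label{eq:equi}
F(0)=0,\qquad\sup_y\bigl|F(f)[0,y]-F(g)[0,y]\bigr|\le C_0\|f-g\|^s .
\end{equation}
The maps $F$ from $\cC$ to finite measures on $[0,1]$ satisfying \eqref{eq:equi} form a compact metrisable space under pointwise weak convergence. The formula
\[
\theta_tF(f)=e^{-st}F(e^tf)
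\]
defines a continuous flow on this space. Let $\Omega$ be the set of limit points of $\theta_tF_0$ as $t\to\infty$. It is non-empty, compact and invariant.

\begin{lem}\label{lem:F}
Every $F\in\Omega$ is monotone, concave and subadditive, in the sense of inequalities between measures. Moreover
\begin{equation}\label{eq:cov}
F(f\chi_u)=F(f_u)\circ T_u^{-1},\qquad c(\min f)^s\le\|F(f)\|\le C\|f\|^s .
\end{equation}
\end{lem}

\begin{proof}
By Lemmas \ref{lem:M}(1) and \ref{lem:scale}(2), $\theta_tF_0$ satisfies the stated inequalities and the identity on every interval, up to an error tending to $0$. Test against continuous functions, approximated by step functions. The bounds on $\|F(f)\|$ follow from (b) and \eqref{eq:equi}.
\end{proof}

In particular $F(f)\le F(tf)\le tF(f)$ for $t\ge1$. Hence $F(f)\ll F(1)$, and
\begin{equation}\label{eq:lip}
e^{-|t|}F(f)\le\theta_tF(f)\le e^{|t|}F(f).
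\end{equation}

\subsection{Invariant averages}\label{ss:avg}

Fix a $\theta$-invariant probability measure $\PP$ on $\Omega$, and put
\[
\mu_f=\int F(f)\,d\PP(F),\qquad\mu=\mu_1,\qquad\mu_u=\mu_{\chi_u},\qquad p=1/s-1 .
\]
We multiply $M$ by a constant so that $\|\mu\|=1$, which only changes constants. Invariance gives $\mu_{tf}=t^s\mu_f$. Concavity then gives $\mu_{f+g}\ge b^{1-s}\mu_f+(1-b)^{1-s}\mu_g$ for $0<b<1$. Optimising in $b$ yields, for all Borel sets $A$,
\begin{equation}\label{eq:super}
\mu_{f+g}(A)^{1/s}\ge\mu_f(A)^{1/s}+\mu_g(A)^{1/s}.
\end{equation}
By \eqref{eq:cov}, $\mu_{f\chi_u}=\mu_{f_u}\circ T_u^{-1}$. Thus $\mu_u$ is carried by $I_u$ and $\|\mu_u\|\asymp e_u^s$.

For $v>0$ let $\cW_v$ be the set of minimal words $u$ with $\mu(I_u)\le1/v$.

\begin{lem}\label{lem:cut}
The measure $\mu$ has no atoms. Each $\cW_v$ is a cut, and the minimal length of its words tends to infinity with $v$. There are $c_0,C_1>0$ such that, for $v\ge1$ and $y\in[0,1]$,
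\begin{equation}\label{eq:cut}
\sum_{u\in\cW_v}e_u\ge c_0v^{-p},\qquad\sum_{u\in\cW_v,\ y\in I_u}e_u\le C_1v^{-1/s}.
\end{equation}
\end{lem}

\begin{proof}
Let $Y$ be the set of atoms of $\mu$, and let $J$ be as in Lemma \ref{lem:whitney}. For $u\in\cU_J$ we have $\mu_u(J\cap Y)\ge(e_u/D)^s\mu(Y)$, so \eqref{eq:super} gives $\mu(J\cap Y)\ge c\mu(Y)x^{-s}$. At least $N(x)-k$ of these intervals avoid the $k$ heaviest atoms. Letting $x\to\infty$ and using (b), we see that the remaining atoms have total mass at least $c\mu(Y)$, for every $k$. Hence $\mu(Y)=0$, and $\cW_v$ is a cut. The claim on lengths follows from $\mu(I_u)\gtrsim e_u^s$.

By (b) there is $x\lesssim v^{1/s}$ with $N(x)\ge2v$. At least $v$ of the intervals $J$ have $\mu(J)\le1/v$, and every word of the corresponding sets $\cU_J$ has a prefix in $\cW_v$. The words with a given prefix $u$ have disjoint cylinders, so their weights sum to at most $D^2e_u$. Hence $\sum_{u\in\cW_v}e_u\gtrsim v/x\gtrsim v^{-p}$.

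Finally, the union $A$ of those $I_u$, $u\in\cW_v$, that contain $y$ has $\mu(A)\le2/v$. Apply \eqref{eq:super} to $A$.
\end{proof}

For an integer $v\ge1$, let $\cP_v$ be a partition of $[0,1]$ into $v$ intervals of $\mu$-measure $1/v$. For a cut $\cW$ put
\[
\Theta_v(\cW)=v^p\sum_{J\in\cP_v}\sum_{u\in\cW}\mu_u(J)^{1/s}.
\]
This equals $1$ for the trivial cut, and by \eqref{eq:super} it decreases when $\cW$ is refined. If $u\in\cW_{v/L}$, then $I_u$ meets at most $L+2$ cells of $\cP_v$.

\begin{prop}\label{prop:key}
$\displaystyle\lim_{L\to\infty}\inf_v\Theta_v(\cW_{v/L})=1$.
\end{prop}

\begin{proof}
The quantity $\Theta_v(\cW_{v/L})$ increases with $L$ and equals $1$ when $v\le L$. So if the assertion fails, there is $\eps\in(0,1)$ such that for every $L\ge1$ some integer $v>L^2$ satisfies
\begin{equation}\label{eq:defect}
\Theta_v(\cW_{v/L})\le1-\eps .
\end{equation}
We shall find $\eps'>0$ such that for each integer $L_1\ge1$ there is an integer $L_2>L_1$ with
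\begin{equation}\label{eq:gain}
\Theta_V(\cW_{V/L_2})-\Theta_V(\cW_{V/L_1})\ge\eps'\qquad\text{for all }V>L_2 .
\end{equation}
Iterating \eqref{eq:gain} contradicts $0\le\Theta_V\le1$.

Put $\alpha=s\eps/4$ and $A=2D/(c_0\alpha^p)$. Take $L$ large in terms of $\eps$ and $L_1$, choose $v$ as in \eqref{eq:defect}, and let $L_2=\lceil\alpha v\rceil$. Then $L_2>L_1$ and $L_2+2\le2\alpha v$. For $u\in\cW_{V/L_2}$ define
\begin{itemize}
\item the partition $\cQ_u$ of $[0,1]$ into the non-empty intervals $T_u^{-1}J$, $J\in\cP_V$;
\item the cut $\cV_u=\{w:uw\in\cW_{V/L_1}\}$;
\item the function $h_u=E_u/e_u$, with values in $[1/D,1]$.
\end{itemize}
Then $\#\cQ_u\le2\alpha v$, and each $I_w$ with $w\in\cV_u$ meets at most $L_1+2$ cells of $\cQ_u$. By \eqref{eq:cov}, the left side of \eqref{eq:gain} equals
\begin{equation}\label{eq:sum}
V^p\sum_ue_u\sum_{Q\in\cQ_u}d_u(Q),\qquad d_u(Q)=\mu_{h_u}(Q)^{1/s}-\sum_{w\in\cV_u}\mu_{h_u\chi_w}(Q)^{1/s}\ge0 .
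\end{equation}

\emph{Step 1: good words.} Call $u$ good if $\sum_{Q\in\cQ_u}\mu(Q)^{1/s}\le Av^{-p}$. From $\Theta_V(\cW_{V/L_2})\le1$ we get $V^p\sum_ue_u\sum_Q\mu(Q)^{1/s}\le D$. So the other words have $\sum e_u\le D(v/V)^p/A$, and \eqref{eq:cut} gives
\begin{equation}\label{eq:good}
\sum_{u\text{ good}}e_u\ge\tfrac12c_0(\alpha v/V)^p .
\end{equation}
Fix a good word $u$.

\emph{Step 2: $\cV_u$ refines $\cW_{v/L}$ on most cells.} Let $B=L/(L_1+2)$ and call $Q\in\cQ_u$ heavy if $\mu(Q)>B/v$. The heavy cells have total mass at most $AB^{-p}$. If $w\in\cV_u$ and $\mu(I_w)>L/v$, then $I_w$ meets a heavy cell. So every cell meeting such an $I_w$ lies within $L_1+1$ places of a heavy cell. Since a non-heavy cell is lighter than any heavy one, all these cells together have mass at most $(2L_1+3)AB^{-p}$, which is at most $\alpha$ for large $L$.

Let $\cQ'$ consist of the remaining cells. If $w\in\cV_u$ and $I_w$ meets a cell of $\cQ'$, then $w$ has a prefix in $\cW_{v/L}$. As $v/L>L$, the oscillation of $h_u$ on $[w]$ is at most a number $\eta(L)$, independent of $u$ and $w$, which tends to $0$ as $L\to\infty$.

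\emph{Step 3: the defect survives.} For a Borel set $X$ let
\[
n(X)=\Bigl(\sum_{w\in\cW_{v/L}}\mu_w(X)^{1/s}\Bigr)^s,\qquad\delta(X)=\mu(X)-n(X)\ge0 .
\]
By Minkowski's inequality, $\delta$ is superadditive on disjoint sets. By Jensen's inequality and \eqref{eq:defect}, $\sum_{J\in\cP_v}n(J)\le(1-\eps)^s$, so $\sum_J\delta(J)\ge s\eps=4\alpha$. At most $2\alpha v$ cells $J$ are split by $\cQ_u$, and those lying in a cell outside $\cQ'$ have total mass at most $\alpha$. Hence $\sum_{Q\in\cQ'}\delta(Q)\ge\alpha$. Since $\#\cQ'\le v$, H\"older's inequality gives
\[
\sum_{Q\in\cQ'}\bigl(\mu(Q)^{1/s}-n(Q)^{1/s}\bigr)\ge\sum_{Q\in\cQ'}\delta(Q)^{1/s}\ge\alpha^{1/s}v^{-p}.
\]

\emph{Step 4: the weight $h_u$.} We have $h_u\ge D^{-1}+\sum_{w\in\cV_u}(\min_{[w]}h_u-D^{-1})\chi_w$. For $Q\in\cQ'$, \eqref{eq:super} and Step 2 therefore give
\begin{align*}
d_u(Q)&\ge D^{-1}\Bigl(\mu(Q)^{1/s}-\sum_{w\in\cV_u}\mu_w(Q)^{1/s}\Bigr)-\eta(L)\mu(Q)^{1/s}\\
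&\ge D^{-1}\bigl(\mu(Q)^{1/s}-n(Q)^{1/s}\bigr)-\eta(L)\mu(Q)^{1/s}.
\end{align*}
For large $L$ it follows that $\sum_Qd_u(Q)\ge(\alpha^{1/s}/D-A\eta(L))v^{-p}\ge\alpha^{1/s}v^{-p}/(2D)$. With \eqref{eq:sum} and \eqref{eq:good}, this proves \eqref{eq:gain} for $\eps'=c_0\alpha^{p+1/s}/(4D)$.
\end{proof}

Put $R_f=(d\mu_f/d\mu)^{1/s}$ and $R_u=R_{\chi_u}$.

\begin{cor}\label{cor:kernel}
There are probability measures $\kappa_y$ on $\pi^{-1}(y)$, measurable in $y$, such that for each $f\in\cC$ we have $R_f(y)=\int f\,d\kappa_y$ for $\mu$-almost every $y$.
\end{cor}

\begin{proof}
The inequality preceding \eqref{eq:super} shows that $R_{f+g}\ge R_f+R_g$ almost everywhere. For fixed $n$ and $L$, the cut $\cW_{v/L}$ refines $I^n$ when $v$ is large, so $\Theta_v(I^n)\to1$. By Jensen's inequality, $\Theta_v(I^n)\le\int\sum_{|u|=n}R_u\,d\mu$. Hence $\sum_{|u|=n}R_u=1$ almost everywhere, and consequently $R_u=\sum_iR_{ui}$. Define $\kappa_y[u]=R_u(y)$, which vanishes unless $y\in I_u$. Superadditivity gives $R_f\ge\int f\,d\kappa_y$. The same inequality for $\|f\|-f$, together with $R_f+R_{\|f\|-f}\le\|f\|$, gives equality.
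\end{proof}

From now on we use the version $R_f(y)=\int f\,d\kappa_y$.

\begin{cor}\label{cor:approx}
Let $f\in\cC$ and $\eps>0$. There is $\Lambda$ such that for all large $v$ there are numbers $b_{J,u},x_{J,u}\ge0$, indexed by $J\in\cP_v$ and the words $u$ of a cut, with
\[
\sum_ub_{J,u}\le1,\qquad\sum_ub_{J,u}x_{J,u}\chi_u\le f,\qquad x_{J,u}e_u\le\Lambda v^{-1/s},
\]
and with the following property. The quantity $H_v(F,J)=\sum_ub_{J,u}F(x_{J,u}\chi_u)(J)$, which is at most $F(f)(J)$ by concavity, satisfies
\[
\int\sum_{J\in\cP_v}\bigl(F(f)(J)-H_v(F,J)\bigr)\,d\PP(F)\le\eps .
\]
\end{cor}

\begin{proof}
Let $\eps_1>0$, and choose $L$ with $\Theta_v(\cW_{v/L})\ge1-\eps_1$ for all $v$. For $u\in\cW_{v/L}$ put $c_{J,u}=(v\mu_u(J))^{1/s}$, so that $\sum_uc_{J,u}\le1$. H\"older's inequality gives $\sum_J\mu_u(J)^{1/s}\gtrsim(L+2)^{-p}e_u$, and hence $v^p\sum_ue_u\lesssim(L+2)^p$.

Discard the pairs with $\mu_u(J)^{1/s}<\delta e_u$. They contribute $\lesssim\delta(L+2)^{p+1}$ to $\Theta_v=v^{-1}\sum c_{J,u}$. For small $\delta$, independent of $v$, the retained pairs therefore satisfy $v^{-1}\sum c_{J,u}\ge1-2\eps_1$. All sums below are over retained pairs. Put
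\[
f_J=\sum_uc_{J,u}\min_{[u]}f,\qquad b_{J,u}=\frac{c_{J,u}\min_{[u]}f}{f_J},\qquad x_{J,u}=\frac{f_J}{c_{J,u}},
\]
and set $b_{J,u}=x_{J,u}=0$ for discarded pairs and when $f_J=0$. The three inequalities hold with $\Lambda=\|f\|/\delta$, and $\int H_v(F,J)\,d\PP=f_J^s/v$.

For large $v$, the oscillation of $f$ on each cylinder of the cut is at most $\eps_1$. Applying \eqref{eq:super} to $f$ and $\|f\|-f$ gives
\[
(v\mu_f(J))^{1/s}\le f_J+\eps_1+\|f\|\Bigl(1-\sum_uc_{J,u}\Bigr).
\]
Take $s$-th powers and average over $J$ to get $\|\mu_f\|\le v^{-1}\sum_Jf_J^s+\eps_1^s+(2\eps_1\|f\|)^s$. Now take $\eps_1$ small.
\end{proof}

\subsection{Periodicity}\label{ss:per}

For $F\in\Omega$ let $\ell^F_y(f)$ be the density of the $\mu$-absolutely continuous part of $F(f)$. We define it first, jointly measurably in $(F,y)$, for locally constant $f$ with rational values. For almost every $y$ we have $|\ell^F_y(f)-\ell^F_y(g)|\le\ell^F_y(\|f-g\|)$, and $\ell^F_y(t)\to0$ as $t\downarrow0$. So $\ell^F_y$ extends to a continuous, monotone, concave function on $\cC$, which is a version of the density for every $f$.

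\begin{lem}\label{lem:structure}
For $\PP$-almost every $F$ we have $F(1)\ll\mu$ and, for $\mu$-almost every $y$,
\begin{equation}\label{eq:S}
\ell^F_y(f)=\ell^F_y(R_f(y))\qquad\text{for all }f\in\cC .
\end{equation}
\end{lem}

\begin{proof}
Apply Corollary \ref{cor:approx} to $f=1$, and let $X_v(F)$ be the integrand there. By \eqref{eq:cov}, $H_v(F,J)\le C\Lambda^s/v$. So for a union $A$ of $k$ intervals,
\[
F(1)(A)\le C\Lambda^s\bigl(\mu(A)+2k/v\bigr)+X_v(F).
\]
Hence the singular part of $F(1)$ has mass at most $\liminf_vX_v(F)$. By Fatou's lemma its mean is at most $\eps$, and $\eps$ is arbitrary.

It follows that for almost every $y$ we have $\int\ell^F_y(g)\,d\PP=R_g(y)^s$ for all strictly positive $g\in\cC$. Fix such a $y$, write $\ell=\ell^F_y$, and fix a strictly positive $f$. Put $t_0=R_f(y)$ and $d=f-t_0$, and choose $\beta_0\in(0,1]$ with $t_0-\beta_0d>0$. For $t\ge t_0$, the function $\beta\mapsto\ell(t+\beta d)$ is concave on $[-\beta_0,1]$ and has constant mean $t^s$. So it is almost surely affine. By continuity, for almost every $F$,
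\[
\ell(t+\beta d)=\ell(t)+\beta k(t)\qquad(t\ge t_0,\ -\beta_0\le\beta\le1).
\]
Concavity between the points $(t+h,\pm\beta_0)$ and $(t-h,\mp\beta_0)$ gives
\[
\beta_0|k(t+h)-k(t-h)|\le2\ell(t)-\ell(t+h)-\ell(t-h).
\]
The right side is $o(h)$ for almost every $t$, and $k$ is locally Lipschitz, being a difference of concave functions. So $k$ is constant.

The ratio $\ell(t)/t$ is decreasing and has mean $t^{s-1}$, so it tends to $0$ almost surely. By concavity, $|k(t)|\le\ell(t+\|d\|)-\ell(t-\|d\|)\to0$. Thus $k=0$ and $\ell(f)=\ell(t_0)$. Use a countable dense set of functions $f$ and Fubini's theorem.
\end{proof}

Let $m=\int\kappa_y\,d\mu(y)$, a probability measure on $\Sigma$ with $m\circ\pi^{-1}=\mu$. We have $\mu_u=R_u^s\mu=(R_{E_u}^s\mu)\circ T_u^{-1}$ and $e_u/D\le R_{E_u}\le e_u$. So
\[
\tau_u(y)=\log\frac{R_u(T_uy)}{R_{E_u}(y)}
\]
is defined and finite for $\mu$-almost every $y$. A change of variables gives, for Borel $g\ge0$,
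\begin{equation}\label{eq:change}
\int_{[u]}g\circ\pi\,dm=\int gR_u\,d\mu=\int g(T_uy)\,e^{(1-s)\tau_u(y)}R_{E_u}(y)\,d\mu(y),\qquad\int e^{-s\tau_u}d\mu\le\mu(I_u).
\end{equation}
If $F(1)\ll\mu$, then taking densities with respect to $\mu_u$ in \eqref{eq:cov} gives, for almost every $y$ and all $x>0$,
\begin{equation}\label{eq:covdens}
\ell^F_{T_uy}\Bigl(\frac{x\chi_u}{R_u(T_uy)}\Bigr)=e^{s\tau_u(y)}\,\ell^F_y\Bigl(xe^{-\tau_u(y)}\frac{E_u}{R_{E_u}(y)}\Bigr).
\end{equation}

\begin{lem}\label{lem:tight}
There are constants $c_1>0$ and $C_\eps$ $(\eps>0)$, and sets $\cG_T\subset\cW_{e^{sT}}$ $(T>0)$, with the following properties.
\begin{enumerate}
\item $\sum_{u\in\cG_T}e_ue^{(1-s)T}\ge c_0/2$, and $\mu\{|\tau_u-T|>C_\eps\}\le\eps$ for $u\in\cG_T$.
\item Let $\Xi$ be a Borel map from $[0,1]$ to a separable metric space, and let $\eps,\eta>0$. For all large $T$ there are $\cG'_T\subset\cG_T$ and points $\Xi_u$ such that
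\[
\mu\bigl\{y:|\tau_u(y)-T|\le C_\eps,\ \dist(\Xi(T_uy),\Xi_u)\le\eta\bigr\}\ge1-2\eps\qquad(u\in\cG_T'),
\]
and the set $X_T=\bigcup_{u\in\cG'_T}\{\omega\in[u]:\dist(\Xi(\pi\omega),\Xi_u)\le\eta\}$ has $m(X_T)\ge c_1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in\cW_{e^{sT}}$, \eqref{eq:change} gives $\int e^{-s(\tau_u-T)}d\mu\le1$. Since $\sum_um[u]=1$, it also gives
\[
\sum_ue_ue^{(1-s)T}\int e^{(1-s)(\tau_u-T)}d\mu\le D .
\]
Let $\cG_T$ consist of the words for which the last integral is at most $2D/c_0$. Then (1) follows from \eqref{eq:cut} and Markov's inequality. By \eqref{eq:change}, $m[u]\ge c\,e_ue^{(1-s)T}$ for $u\in\cG_T$.

By Lusin's theorem we can choose points $\Xi_u$, $u\in\cW_{e^{sT}}$, so that the set $Y_T$ of $\omega$ with $\dist(\Xi(\pi\omega),\Xi_u)>\eta$, where $u$ is the prefix of $\omega$, has $m(Y_T)\to0$. If $u\in\cG_T$ violates the inequality displayed in (2), then \eqref{eq:change} gives $m(Y_T\cap[u])\ge\eps D^{-1}e^{-C_\eps}e_ue^{(1-s)T}$. So these words contribute $o(1)$ to the sum in (1). Let $\cG'_T$ consist of the others. Then $m(X_T)\ge cc_0/2-o(1)$.
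\end{proof}

\begin{prop}\label{prop:periodic}
For $\PP$-almost every $F$ there is $a>0$ with $\theta_aF=F$.
\end{prop}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:structure}, and put $\Gamma_y(t)=e^{-st}\ell^F_y(e^t)$. By \eqref{eq:S} and \eqref{eq:covdens}, for all $u$ and almost every $y$,
\begin{equation}\label{eq:shift}
\Gamma_{T_uy}(t)=\Gamma_y(t-\tau_u(y)).
\end{equation}
Give $C(\R)$ the metric $\sum_j2^{-j}\min(1,\sup_{[-j,j]}|\Gamma-\Gamma'|)$. Put $\eps=1/10$, $k=\lceil2/c_1\rceil$ and $A=(k+1)(2C_\eps+1)$. Translations by at most $A$ are $2^{A+1}$-Lipschitz, and the function $\Pi(\Gamma)=\min_{1\le a\le A}\dist(\Gamma,\Gamma(\cdot+a))$ is continuous.

Fix $\eta>0$ and apply Lemma \ref{lem:tight}(2) to $\Xi(y)=\Gamma_y$ at the times $T+j(2C_\eps+1)$, $1\le j\le k$, with $T$ large. The $k$ resulting subsets of $\Sigma$ have measures summing to at least $2$, so two of them meet in measure at least $k^{-2}$. Let $\omega$ lie in this intersection, and let $u,u'$ be its prefixes for the earlier and the later time. The two corresponding sets of points $y$ have measure at least $4/5$, so they share a point $y$ at which \eqref{eq:shift} holds. Then $a=\tau_{u'}(y)-\tau_u(y)\in[1,A]$, and $\Gamma_{\pi\omega}$ is within $2\eta$ of both $\Gamma_{T_uy}$ and $\Gamma_{T_{u'}y}=\Gamma_{T_uy}(\cdot-a)$. Hence $\Pi(\Gamma_{\pi\omega})\le2^{A+3}\eta$. Letting $\eta\to0$, we find that $\Gamma_y$ is periodic for all $y$ in a set of measure at least $k^{-2}$.

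Let $a(y)\in[0,\infty]$ be the infimum of the positive periods of $\Gamma_y$. By \eqref{eq:shift}, $a(T_uy)=a(y)$ almost everywhere. Apply Lemma \ref{lem:tight}(2), with $\eta=1/3$, to the indicator $\Xi$ of a set $\{a(y)\le t\}$. It shows that $\Xi=\Xi\circ T_u$ is constant off a set of measure $2\eps$, for every $\eps$. Hence $a(y)$ is almost everywhere equal to a constant, which is finite. The functions $\Gamma_y$ thus have a common period $a>0$, and \eqref{eq:S} gives $\theta_aF=F$.
\end{proof}

\subsection{Convergence}\label{ss:conv}

Since $\Omega$ carries an invariant probability measure, it contains a point $F^*$ with $\theta_aF^*=F^*$ for some $a>0$. We now let $\PP$ be the uniform measure on the orbit of $F^*$. By \eqref{eq:lip}, $\theta_tF^*(f)\le C_f\mu$ for all $t$. Property \eqref{eq:S} is flow invariant, so it holds for every translate $\theta_tF^*$. We write $F\ge F'$ if $F(f)\ge F'(f)$ for all $f\in\cC$.

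\begin{prop}\label{prop:lower}
After replacing $F^*$ by a suitable translate, we have
\[
\liminf_{t\to\infty}\bigl(\theta_tF_0(f)(A)-\theta_tF^*(f)(A)\bigr)\ge0
\]
for all $f\in\cC$ and all intervals $A$. Consequently, if $t_k\to\infty$, $\theta_{t_k}F_0\to F$ and $t_k\to t$ modulo $a$, then $F\ge\theta_tF^*$.
\end{prop}

\begin{proof}
Choose $t_j\to\infty$ with $\theta_{t_j}F_0\to F^*$ and $t_j\to t_*$ modulo $a$. Fix $f$, $A$ and $\eps>0$. For any choice made in Corollary \ref{cor:approx}, the function
\[
t\mapsto\sum_{J\in\cP_v}\bigl(\theta_tF^*(f)(J)-H_v(\theta_tF^*,J)\bigr)
\]
is non-negative and $a$-periodic. By \eqref{eq:lip} it is Lipschitz, with a constant depending only on $f$. Its mean can be made as small as we wish. So we can fix $\Lambda$ and arrange that it is at most $\eps$ for all $t$ and all large $v$.

For large $T$ put $v=\lceil e^{sT}\rceil$. The functions $g_{J,u}=e^Tx_{J,u}E_u$ have norm at most $\Lambda$, so they lie in a compact subset of $\cC$ that does not depend on $T$. The measures $F^*(g)$ have no atoms. By \eqref{eq:equi}, $\theta_{t_j}F_0(g)(J')\to F^*(g)(J')$ uniformly over this compact set and over all intervals $J'$. Lemma \ref{lem:scale}(2) and \eqref{eq:cov} now give
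\[
e^{-st_j}M\bigl(e^{t_j+T}x_{J,u}\rho_u;J\bigr)=F^*(g_{J,u})(T_u^{-1}J)+o(1)=e^{sT}\theta_TF^*(x_{J,u}\chi_u)(J)+o(1)
\]
as $j\to\infty$, \emph{uniformly in $T$, $J$ and $u$}. By Lemma \ref{lem:M}, and since $\sum_{J,u}b_{J,u}\le v\le2e^{sT}$,
\begin{align*}
\theta_{t_j+T}F_0(f)(A)&\ge e^{-s(t_j+T)}\sum_{J\subset A}\sum_ub_{J,u}M\bigl(e^{t_j+T}x_{J,u}\rho_u;J\bigr)\\
&\ge\sum_{J\subset A}H_v(\theta_TF^*,J)-o(1)\ \ge\ \theta_TF^*(f)(A)-2C_f/v-\eps-o(1).
\end{align*}
Let $T\to\infty$, then $j\to\infty$, then $\eps\to0$. This proves the first claim for the translate $\theta_{-t_*}F^*$. In the situation of the second claim we get $F(f)(A)\ge\theta_tF^*(f)(A)$ for closed intervals $A$, and hence for all Borel sets.
\end{proof}

By this proposition, any two periodic points of $\Omega$ each dominate a translate of the other. So $t\mapsto\|\theta_tF(1)\|$ has the same mean for all periodic $F$. By Proposition \ref{prop:periodic}, $\int\|F(1)\|\,d\PP'$ equals this mean for every invariant probability measure $\PP'$. Limits of time averages are invariant measures, and therefore
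\begin{equation}\label{eq:mean}
\lim_{T\to\infty}\frac1T\int_0^T\bigl(\|\theta_tF(1)\|-\|\theta_tF^*(1)\|\bigr)\,dt=0\qquad\text{for every }F\in\Omega .
\end{equation}

\begin{prop}\label{prop:equal}
If $F\in\Omega$ and $F\ge F^*$, then $F(1)=F^*(1)$. The same holds for each translate of $F^*$.
\end{prop}

\begin{proof}
Suppose $F(1)\ne F^*(1)$. The integrand in \eqref{eq:mean} is non-negative, and we show that its time averages stay away from $0$.

\emph{Case 1: $F(1)(Y)>0$ for some $\mu$-null Borel set $Y$.} Let $0<\eta<1$, $x>1$ and $v=(x/\eta)^s$. For $u\in\cW_v$ put $b_u=e_uv^{1/s}/C_1$. By \eqref{eq:cut}, $\sum_ub_u\gtrsim v$ and $\sum_{u:\,y\in I_u}b_u\le1$ for each $y$.

For $U\subset\cW_v$ let $Y_U$ be the set of $y$ with $\{u\in\cW_v:y\in T_uY\}=U$, and let $\chi'=1-\sum_{u\in U}\chi_u$. On $Y_U$, concavity gives
\[
F(x)\ge(1-\eta)F(x\chi')+\sum_{u\in U}\eta b_u\,F\bigl(x\chi_u/(\eta b_u)\bigr).
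\]
We have $F^*(x\chi_u)(T_uY)=F^*(xE_u)(Y)=0$. By subadditivity, $F(x\chi')\ge F^*(x\chi')\ge F^*(x)$ on $Y_U$. Summing over $U$ and using \eqref{eq:cov}, we obtain
\[
\|F(x)\|\ge(1-\eta)\|F^*(x)\|+\eta\sum_ub_uF(C_1E_u/e_u)(Y)\ge\|F^*(x)\|+\bigl(c\eta^{1-s}F(1)(Y)-C\eta\bigr)x^s .
\]
For small $\eta$ the last bracket is positive, which contradicts \eqref{eq:mean}.

\emph{Case 2: $F(1)\ll\mu$.} Let $\ell^*=\ell^{F^*}$ and $d_y(t)=e^{-st}(\ell^F_y-\ell^*_y)(e^t)\ge0$. This function is continuous in $t$. So there are $\delta>0$ and a set $Y$ with $\mu(Y)>0$ such that $\int_{-1}^1d_y(t)\,dt\ge\delta$ for $y\in Y$.

Put $\beta=1/(2D)$. The function $h=E_u/R_{E_u}(y)\ge1/D$ can be written as $\beta+(1-\beta)g$, with $g\in\cC$ and $R_g(y)=R_h(y)=1$. Concavity, $\ell^F_y\ge\ell^*_y$ and \eqref{eq:S} give
\begin{equation}\label{eq:surplus}
(\ell^F_y-\ell^*_y)(xh)\ge\beta\,(\ell^F_y-\ell^*_y)(x).
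\end{equation}
For any cut, concavity also gives $\ell^F_y(x)\ge\sum_uR_u(y)\,\ell^F_y(x\chi_u/R_u(y))$, summed over the words with $R_u(y)>0$. For $\ell^*$ this is an equality, by \eqref{eq:S}. Subtract, integrate in $y$, and use \eqref{eq:change}, \eqref{eq:covdens} and \eqref{eq:surplus}. The result is
\[
\|\theta_tF(1)\|-\|\theta_tF^*(1)\|\ge\beta\sum_u\int d_y(t-\tau_u(y))\,e^{(1-s)\tau_u(y)}R_{E_u}(y)\,d\mu(y).
\]
Take the cut $\cW_{e^{sT}}$, keep only the words of $\cG_T$, and let $\eps=\mu(Y)/2$. By Lemma \ref{lem:tight}(1), the integral of the left side over $|t-T|\le C_\eps+1$ is at least $\beta\delta\eps e^{-C_\eps}c_0/(2D)$. This holds for every $T>0$, which again contradicts \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
We return to the original normalisation of $M$. Let $g(t)=\|\theta_tF^*(1)\|$, a continuous $a$-periodic function. Propositions \ref{prop:lower} and \ref{prop:equal} and compactness give
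\[
e^{-st}M(e^t\rho)-g(t)\to0\qquad(t\to\infty).
\]
Let $N_t(\lambda)=e^{-st}N(e^t\lambda)\le C\lambda^s$. Suppose $t_k\to\infty$, $t_k\to t$ modulo $a$, and $N_{t_k}$ converges to a right-continuous function $n$ at its continuity points. Dominated convergence gives
\[
\int_0^\infty\frac{x\,n(\lambda)}{(x+\lambda)^2}\,d\lambda=x^sg(t+\log x)\qquad(x>0).
\]
By uniqueness of the Stieltjes transform, $n$ depends only on $t$, and $n(\lambda)=\lambda^sG(t+\log\lambda)$ for a single function $G$. Every period of $g$ is a period of $G$, and $G\ge c$ by (b). It remains to show that $n$ is continuous, for then $N_{t_k}(1)\to G(t)$, and \eqref{eq:weyl} follows by Helly's selection theorem.

Consider the transfer matrix of $-\phi''=\lambda\phi\rho$ across $[0,1]$, which has determinant $1$. Its four entries are entire functions of $\lambda$ of order at most $1/2$. Their zeros are the eigenvalues for the four combinations of Dirichlet and Neumann conditions \cite{KaK}, whose counting functions differ from $N$ by at most $2$. By Hadamard's factorisation, each entry $A$ satisfies, for non-real $\lambda$,
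\[
e^{-st_k}\log|A(e^{t_k}\lambda)|\to U(\lambda):=\int\log|1-\lambda/y|\,dn(y).
\]
Since the determinant is $1$, we have $U\ge0$ off the real axis. A jump of $n$ at $\lambda_0$ would force $U(\lambda_0+\mathrm i\eps)\to-\infty$ as $\eps\downarrow0$. So $n$ is continuous, and Theorem \ref{thm:main} is proved.
\end{proof}

\subsection{Weak separation, the non-lattice case and typical translations}

\begin{proof}[Proof of Theorem \ref{thm:wsc}]
By Lemma \ref{lem:mult}, the sequence $CZ_n(s)$ is submultiplicative for some $C$. Its exponential growth rate is $0$, so Fekete's lemma gives $CZ_n(s)\ge1$. This is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlattice}]
We use the notation of Sections \ref{ss:avg}--\ref{ss:conv} for the orbit of $F^*$. Let
\[
\delta(f)=\sum_i\|\mu_{f\chi_i}\|-\|\mu_f\|=\int\Bigl(\sum_iR_{f\chi_i}^s-\bigl(\textstyle\sum_iR_{f\chi_i}\bigr)^s\Bigr)d\mu\ge0 .
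\]
This is monotone and $s$-homogeneous in $f$, so $\delta(E_u)\asymp e_u^s\,\delta(1)$. Since $s=z$, the sums $\sum_{|u|=n}\|\mu_u\|\asymp\sum_{|u|=n}e_u^z$ are bounded, and their increments are $\sum_{|u|=n}\delta(E_u)\asymp\delta(1)$. Hence $\delta(1)=0$ and $\int\sum_{|u|=n}R_u^s\,d\mu=1$ for all $n$.

As $\sum_{|u|=n}R_u=1$, each $R_u$ takes only the values $0$ and $1$. So the $\kappa_y$ are point masses and $m[u]=\|\mu_u\|\asymp e_u^z$. Thus $m$ is equivalent to the Gibbs measure of $z\xi$, and $\tau_i(\pi\omega)=-\xi(i\omega)$ almost everywhere. Now \eqref{eq:shift} reads $\Gamma_{\pi\omega}(t)=\Gamma_{\pi\sigma\omega}(t+\xi(\omega))$.

For $\vartheta\ne0$ with $e^{\mathrm i\vartheta a}=1$, the Fourier coefficient $\phi(\omega)=\int_0^a\Gamma_{\pi\omega}(t)e^{-\mathrm i\vartheta t}dt$ is bounded and satisfies $\phi=e^{\mathrm i\vartheta\xi}\,\phi\circ\sigma$ almost everywhere. By Liv\v{s}ic regularity \cite[Chapter 4]{PP}, if such an equation with H\"older $\xi$ has a non-zero bounded solution with respect to a Gibbs measure, then it has a continuous solution of modulus $1$. That would give $e^{\mathrm i\vartheta S_n\xi(\omega)}=1$ whenever $\sigma^n\omega=\omega$, which is impossible for non-lattice $\xi$. So $\phi=0$ and almost every $\Gamma_y$ is constant. Hence $g$ and $G$ are constant.
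\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
We use the transversality method (see \cite{So}). Let $\nu_z$ be the Bernoulli measure with weights $a_i$, and let $\hat\rho=\nu_z\circ\pi^{-1}$. Write $a_u=\nu_z[u]$, $r_u=|I_u|$, $r_*=\min|r_i|$ and $r=\max|r_i|$.

If $\omega_1\ne\omega_1'$, then $\pi\omega-\pi\omega'$ is a linear form in $b=(b_i)$ whose coefficient vector has $\ell^1$-norm at least $2-2r/(1-r)>0$. So the admissible $b$ with $|\pi\omega-\pi\omega'|\le\delta$ have Lebesgue measure $\lesssim\delta$. Therefore
\[
X_k(\omega)=a_{\omega|k}^{-1}\,\nu_z\bigl\{\omega':\omega'_1\ne\omega_1,\ |\pi\omega-\pi\omega'|\le r_{\omega|k}/r_*\bigr\}
\]
satisfies $\int X_k(\omega)\,db\lesssim r_{\omega|k}/a_{\omega|k}$. By hypothesis, $\sum_ia_i(|r_i|/a_i)^h<1$ for some $h\in(0,1)$. By Jensen's inequality, $\iint X_k^h\,db\,d\nu_z$ decays exponentially. So for almost every $b$ the numbers $\eps_k=\nu_z\{X_k>k^{-2}\}$ are summable. Fix such a $b$.

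Let $u\in W_n$ be the prefix of $\omega$, let $l=|u|$, and let $Q\in\cD_n$ contain $\pi\omega$. Then $|Q|\le r_u/r_*$. Splitting according to the first letter at which $\omega'$ differs from $\omega$, we get
\[
\hat\rho(Q)\le a_u\Bigl(1+\sum_{k=1}^lX_k(\sigma^{l-k}\omega)\Bigr).
\]
For fixed $k$, the probability that $l\ge k$ and $X_k(\sigma^{l-k}\omega)>k^{-2}$ is $\lesssim\eps_k$, uniformly in $n$. To see this, sum over $j=l-k$. The word $\omega|j$ is independent of $\sigma^j\omega$, and once $\sigma^j\omega$ is given, the condition $l=j+k$ confines $\log r_{\omega|j}$ to an interval of bounded length. Along any sequence, only boundedly many $j$ give a value in such an interval.

Since $X_k\le(\min a_i)^{-k}$, it follows that with $\nu_z$-probability at least $1/2$,
\[
\hat\rho(Q)\le Ca_u\le C\bigl(\rho(3Q)|Q|\bigr)^z,
\]
with $C$ independent of $n$. Summing over the cells that satisfy this bound gives $Z_n(z)\gtrsim1$. Subadditivity of $t\mapsto t^z$ gives $Z_n(z)\lesssim\sum_{u\in W_n}a_u=1$. Hence $s=z$ and (a) holds. Now apply Theorems \ref{thm:main} and \ref{thm:nonlattice}.
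\end{proof}

\begin{examp}\label{ex:fail}
Take the maps $y/3$, $(y+1)/3$ and $(y+\sqrt2)/3$ with equal weights. The parameters are algebraic and there are no exact overlaps, so $s=1/2$ by \cite{Ho} and \cite[Remarks 1.4 and 1.6]{KN}. The attractor has Lebesgue measure zero \cite{Ke}, so $N(x)=o(x^{1/2})$ by \cite{MR,BS}. Thus (a)--(c) fail.
\end{examp}

\begin{examp}\label{ex:C1}
Let $\eps_0=0$, and let the differences $\eps_{n+1}-\eps_n$ be small and tend to $0$. Let $K$ be the central Cantor set whose $2^n$ intervals of level $n$ have length $l_n=3^{-n}e^{\eps_n}$. The ratio of successive gap lengths tends to $1/3$. So the two natural maps of $K$ onto its halves extend across the gaps to $\cC^1$-contractions satisfying the OSC, and the uniform measure on $K$ is a weak Gibbs measure. Lemma \ref{lem:M}(2) and piecewise linear test functions give $N(x)\asymp2^n$ at $x=2^n/l_n$. Hence $s=\log2/\log6$ and $x^{-s}N(x)\asymp e^{s\eps_n}$ at these points, which can oscillate between $0$ and $\infty$.
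\end{examp}

\end{document}
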